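\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts, amsthm, amsmath, amssymb}

\providecommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title{Comparison of generalized Brjuno functions\\ by truncation and reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $0<\alpha\le 1$ and a positive weight $u$ singular at the origin, let $B_{\alpha,u}$ be the Brjuno function of the $\alpha$-continued fraction. Luzzi, Marmi, Nakada and Natsui proved, under growth conditions on $u$ and $u'$, that $B_{\alpha,u}-B_{1,u}$ is bounded. We give a short proof which makes no use of rational approximations. Truncating $u$ makes both functions bounded, and a reflection formula of Marmi, Moussa and Yoccoz then gives the inequality $S\le 2K+\max(\alpha,1-\alpha)\,S$ for their uniform distance $S$. The constant $K$ is explicit, and the hypothesis on $u$ is weakened. The same computation shows that the odd-indexed terms of the Gauss series solve exactly a functional equation of the by-excess map. This gives the companion theorem for $\alpha=0$: the classical Brjuno function is within a bounded distance of $B_0(x)+B_0(-x)$.
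\bigskip\par
\noindent\textbf{Subject Classification:} Primary: 11J70; Secondary: 37F50\\
\textbf{Keywords:} continued fractions, Brjuno function, functional equations
\end{abstract}

\section*{Introduction}

Let $x$ be irrational, let $x_0=\{x\}$, $x_{n+1}=\{1/x_n\}$ be its orbit under the Gauss map, and put $\beta_{-1}=1$, $\beta_n=x_0\cdots x_n$. One calls $x$ a \emph{Brjuno number} when the \emph{Brjuno function}
\[
B_1(x)=\sum_{n=0}^\infty\beta_{n-1}\log\frac1{x_n}
\]
is finite. By theorems of Brjuno and Yoccoz, these are the rotation numbers for which every holomorphic germ with an indifferent fixed point is linearizable \cite{Yo}.

Replacing the logarithm by a weight $u$, and the Gauss map by the $\alpha$-continued fraction map of Nakada \cite{Nak}, one obtains the functions $B_{\alpha,u}$. The main theorem of Luzzi, Marmi, Nakada and Natsui \cite[Theorem 1]{LMNN} says that $B_{\alpha,u}-B_{1,u}$ is bounded for $0<\alpha\le1$, under the conditions (\ref{conditions}) below. For the logarithm, see the earlier papers \cite{MMY}, \cite{MCM}. The proof in \cite{LMNN} pairs the convergents of the two expansions and compares the series term by term. It relies on Natsui's theorem that every $\alpha$-expansion has a Legendre constant \cite{Nat}, and on the decay estimates of \cite{MCM}. We know of no other proof in this generality.

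For the by-excess expansion ($\alpha=0$), Theorem 3 of \cite{LMNN} says that $B_1(x)-B_0(x)-B_0(-x)$ is bounded. Its proof uses a dictionary between regular and by-excess digits \cite{KN}. Lee and Marmi \cite{LM} gave a second proof, which passes through the nearest integer expansion and a jump transformation, and computes the defect in a functional equation. They also obtain H\"older continuity, which we do not consider.
\bigskip\par
The purpose of this note is to derive both theorems from one short computation, Lemma \ref{reflection}. No outside result on continued fractions is used.

Several of the ideas have appeared before. The formula (\ref{odd}) for $B_{1,u}(x)-B_{1,u}(-x)$, and the substitutions which prove it, are due to Marmi, Moussa and Yoccoz \cite{MMY}; see \cite[\S4]{MM} for general $u$. They combined it with the functional equation to compare $\alpha=1$ with $\alpha=\frac12$ for the logarithm, and theirs is the argument closest to ours. The approximate link between $B_0$ and every second term of the Gauss series is in \cite{LMNN}. It is developed by Burrin, Lee and Marmi \cite{BLM}, whose Proposition 2.1 amounts to the equality of the outer members of (\ref{key}) for the logarithm.

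What we add is a truncation under which the reflection argument runs in the supremum norm for all $\alpha\in(0,1)$, and the observation that the middle member of (\ref{key}) is an exact by-excess equation. A telescoping sum then replaces the analysis of long strings of the digit $2$.

In \S1 we prove the main theorem. In \S2 we prove Theorems 2 and 3 of \cite{LMNN}, which concern $\alpha=0$. Our theorems are numbered as in the arXiv version of that paper.

\section{The $(\alpha,u)$-Brjuno functions for $\alpha>0$}

\subsection{Notation and two lemmas}

Fix $0<\alpha\le1$ and let $\bar\alpha=\max(\alpha,1-\alpha)$. We write $[\,\cdot\,]$ and $\{\cdot\}$ for the integer and fractional parts. For irrational $x$ put
\[
x_0=\abs{x-[x+1-\alpha]},\qquad
x_{n+1}=\abs{x_n^{-1}-[x_n^{-1}+1-\alpha]},
\]
and $\beta_{-1}=1$, $\beta_n=x_0\cdots x_n$. Note that
\begin{equation}\label{start}
x_0\equiv\pm x \pmod 1,\qquad 0<x_0\le\bar\alpha .
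\end{equation}
A \emph{weight} is any function $u:(0,1)\to[0,\infty)$. The series
\[
B_{\alpha,u}(x)=\sum_{n=0}^\infty\beta_{n-1}u(x_n)\in[0,\infty]
\]
is $1$-periodic in $x$, and separating its first term gives
\begin{equation}\label{functional}
B_{\alpha,u}(x)=u(x_0)+x_0B_{\alpha,u}(1/x_0).
\end{equation}
For $a,b\in[0,\infty]$, the notation $\abs{a-b}\le C$ means that $a\le b+C$ and $b\le a+C$. In particular $a$ and $b$ are then both finite or both infinite.

We extend $u$ by zero to $[1,\infty)$ and define, for $0<y<1$,
\[
v(y)=(1-y)\,u\Bigl(\frac{y}{1-y}\Bigr),\qquad w(y)=u(y)-v(y).
\]
The constants in Theorems \ref{main} and \ref{even} depend only on a bound for $\abs w$. The first lemma therefore reduces both theorems to bounded weights.

\begin{lem}\label{truncation}
Let $u_M(y)=\min(u(y),My)$ for $M>0$, and let $v_M$, $w_M$ be the associated functions. Then $\abs{w_M}\le\abs w$, and $B_{\alpha,u_M}(x)$ increases to $B_{\alpha,u}(x)$ as $M\to\infty$.
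\end{lem}

\begin{proof}
We have $v_M(y)=\min(v(y),My)$, and $s\mapsto\min(s,My)$ is $1$-Lipschitz. The second claim is monotone convergence.
\end{proof}

For the Gauss map write $B_{1,u}=P+Q$, where
\[
P(x)=\sum_{n\text{ even}}\beta_{n-1}u(x_n),\qquad
Q(x)=\sum_{n\text{ odd}}\beta_{n-1}u(x_n).
\]

\begin{lem}\label{reflection}
If $u$ is bounded, then $P$ and $Q$ are bounded, and for irrational $y\in(0,1)$
\begin{equation}\label{key}
Q(-y)=v(y)+y\,Q(1/y)=P(y)-w(y).
\end{equation}
\end{lem}

\begin{proof}
For the Gauss map $x_nx_{n+1}=1-x_n[1/x_n]<\frac12$, so $P+Q\le4\sup u$. Both functions are $1$-periodic, and a shift of the index gives, for $0<t<1$,
\[
Q(t)=tP(1/t),\qquad P(t)=u(t)+tQ(1/t).
\]
The second equation holds for $t>1$ too, since it is then the first one at $1/t$. Take $t=y/(1-y)$, so that $1/(1-y)=t+1$ and $1/t=1/y-1$. Then
\[
Q(-y)=Q(1-y)=(1-y)P(t)=v(y)+yQ(1/y)=v(y)+P(y)-u(y).\qedhere
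\]
\end{proof}

Subtracting (\ref{key}) at $y=\{-x\}$ from (\ref{key}) at $y=\{x\}$, we get the reflection formula of \cite{MMY}:
\begin{equation}\label{odd}
B_{1,u}(x)-B_{1,u}(-x)=w(\{x\})-w(\{-x\}).
\end{equation}

\subsection{The comparison theorem}

The weights of \cite{LMNN} satisfy\footnote{It is assumed there that, as $y\to0^+$, $u(y)\to\infty$ while $yu(y)$ and $y^2u'(y)$ have limits less than $\infty$. By l'H\^opital's rule these two limits are opposite, so both are finite. Boundedness near $1$ is assumed tacitly, in the definition of the constants $M_1(u)$ and $M_4(u)$. The theorem is false without it: see Remark \ref{necessary}.}
\begin{equation}\label{conditions}
\begin{split}
&u\in C^1(0,1),\qquad u\text{ is bounded near }1,\\
&yu(y)\text{ and }y^2u'(y)\text{ are bounded near }0 .
\end{split}
\end{equation}
For $\alpha=1$ there is nothing to compare.

\begin{theo}\label{main}
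Let $0<\alpha<1$, and let $u$ be a weight such that $K=\sup\abs w$ is finite. This is the case whenever (\ref{conditions}) holds. Then for every irrational $x$,
\[
\abs{B_{\alpha,u}(x)-B_{1,u}(x)}\le\frac{2K}{1-\bar\alpha}.
\]
In particular, the set where $B_{\alpha,u}$ is finite is the same for all $\alpha\in(0,1]$.
\end{theo}

\begin{proof}
By Lemma \ref{truncation} we may suppose that $u$ is bounded. Then $B_{\alpha,u}$ is bounded because $x_n\le\bar\alpha<1$, and $B_{1,u}$ is bounded by Lemma \ref{reflection}. So $S=\sup\abs{B_{1,u}-B_{\alpha,u}}$ is finite. Let $x_0$ be the first point of the $\alpha$-orbit of $x$. By (\ref{start}) and (\ref{odd}), $B_{1,u}(x)$ is within $2K$ of $B_{1,u}(x_0)=u(x_0)+x_0B_{1,u}(1/x_0)$. When we subtract (\ref{functional}), the term $u(x_0)$ cancels and we find
\begin{equation}\label{contraction}
\abs{B_{1,u}(x)-B_{\alpha,u}(x)}\le2K+x_0\abs{B_{1,u}(1/x_0)-B_{\alpha,u}(1/x_0)}.
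\end{equation}
Hence $S\le2K+\bar\alpha S$, which is the stated bound.

It remains to check that (\ref{conditions}) implies $K<\infty$. On each interval $[\delta,1)$ with $\delta>0$ the function $u$ is bounded, and so is $w$. For $y<\frac12$, the mean value theorem for $t\mapsto u(1/t)$ on $[1/y-1,1/y]$ gives
\[
w(y)=yu(y)-(1-y)\,\xi^2u'(\xi)\quad\text{for some }\xi\in(y,2y),
\]
and this is bounded near $0$.
\end{proof}

The following remarks are not needed later.

\begin{rem}
Two conventions for $x_0$ occur in \cite{LMNN} when $\alpha<\frac12$. One is the above. The other takes $x_0=x$ on $(0,\bar\alpha)$ and extends by periodicity and parity. The theorem holds for both, with the same constant: (\ref{contraction}) is valid for the series started at any $x_0$ satisfying (\ref{start}), and its right side is at most $2K+\bar\alpha S\le 2K/(1-\bar\alpha)$.
\end{rem}

\begin{rem}
For $\alpha\ge\frac12$ one has $x_1\le\{1/x_0\}$, so $x_0x_1<\frac12$. Applying (\ref{contraction}) twice gives $S\le4K+S/2$. Thus the constant $8K$ serves for all $\alpha\in[\frac12,1]$.
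\end{rem}

\begin{rem}\label{necessary}
Let $u$ be continuous, and suppose that $B_{\alpha,u}-B_{1,u}$ is bounded for some $\alpha\in(0,1)$. At quadratic irrationals the Gauss series converges, so (\ref{odd}) holds there by Lemma \ref{truncation}. Since $B_{\alpha,u}$ is even near $0$, the function $w(y)-u(1-y)$ is bounded on small positive quadratic irrationals, and by continuity on all small $y>0$. So $w$ is bounded near $0$ if and only if $u$ is bounded near $1$. This shows that the condition at $1$ cannot be removed from (\ref{conditions}). It also shows that $K<\infty$ is necessary as well as sufficient, among continuous weights bounded near $1$.
\end{rem}

\section{The by-excess case}

\subsection{Definitions and a telescoping sum}

In this section $x_0=\{x\}$ and
\[
b_{n+1}=[1/x_n]+1,\qquad x_{n+1}=b_{n+1}-1/x_n .
\]
We define $\beta_n$ and $B_{0,u}(x)=\sum_{n\ge0}\beta_{n-1}u(x_n)$ from this orbit; Lemma \ref{truncation} applies unchanged. The functions $P$ and $Q$ still refer to the Gauss map. For $u=-\log$ we obtain the \emph{semi-Brjuno function} $B_0$. The sum $\sum\beta_n$ may now diverge, but
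\begin{equation}\label{telescope}
\sum_{n=0}^\infty\beta_{n-1}(1-x_n)=\sum_{n=0}^\infty(\beta_{n-1}-\beta_n)\le1 .
\end{equation}
Moreover $\beta_n\to0$ for irrational $x$. Otherwise $x_n=\beta_n/\beta_{n-1}$ would tend to $1$, which is impossible because $x_{n+1}=2-1/x_n<x_n$ whenever $\frac12<x_n<1$.

The denominators of the by-excess convergents are given by $q^*_{-1}=0$, $q^*_0=1$ and $q^*_{n+1}=b_{n+1}q^*_n-q^*_{n-1}$. They increase, since $b_{n+1}\ge2$. The $\beta_n$ satisfy the same recurrence, so by induction
\begin{equation}\label{wronskian}
q_n^*\beta_{n-1}-q^*_{n-1}\beta_n=1\qquad(n\ge0).
\end{equation}

\subsection{Brjuno and semi-Brjuno numbers}

Following \cite{LMNN}, we call an irrational $x$ a \emph{semi-Brjuno number} when
\[
\Sigma(x)=\sum_{n=0}^\infty\frac{\log(b_{n+1}-1)}{q_n^*}
\]
is finite.

\begin{prop}
The semi-Brjuno numbers are the irrationals at which $B_0$ is finite. The Brjuno numbers are those $x$ for which both $x$ and $-x$ are semi-Brjuno.
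\end{prop}

The two assertions follow from the next two theorems.

\begin{theo}\label{series}
For all $x\in(0,1)$ one has $\Sigma(x)\le B_0(x)\le\Sigma(x)+3$.
\end{theo}

\begin{proof}
Put $y=x_n\in(0,1]$ and $a=b_{n+1}-1=[1/y]$. By (\ref{wronskian}), the $n$-th terms of the two series differ by
\[
\beta_{n-1}\log\frac1y-\frac{\log a}{q_n^*}
=\beta_{n-1}\Bigl(\log\frac1{ay}+\frac{q^*_{n-1}}{q^*_n}\,y\log a\Bigr).
\]
Since $a\ge1$ and $\frac12<ay\le1$, the inequality $\log s\le s-1$ gives
\[
0\le\log\frac1{ay}\le2(1-y),\qquad 0\le y\log a\le1-y .
\]
So the difference lies between $0$ and $3\beta_{n-1}(1-x_n)$, and (\ref{telescope}) concludes the proof.
\end{proof}

\begin{theo}\label{even}
Let $u$ be a weight such that $\abs{w(y)}\le L(1-y)$ on $(0,1)$. Then for every irrational $x$,
\[
\abs{B_{1,u}(x)-\bigl(B_{0,u}(x)+B_{0,u}(-x)\bigr)}\le3L .
\]
In particular, $\abs{B_1(x)-\bigl(B_0(x)+B_0(-x)\bigr)}\le6$.
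\end{theo}

\begin{proof}
By Lemma \ref{truncation} we may suppose that $u$ is bounded. Since $1/x_n\equiv-x_{n+1}\pmod1$, the first equality in (\ref{key}) reads
\[
Q(-x_n)=v(x_n)+x_nQ(-x_{n+1}).
\]
As $Q$ is bounded and $\beta_n\to0$, iteration gives $Q(-x)=\sum_{n\ge0}\beta_{n-1}v(x_n)$. Therefore, by (\ref{telescope}),
\[
\abs{B_{0,u}(x)-Q(-x)}\le\sum_{n=0}^\infty\beta_{n-1}\abs{w(x_n)}\le L .
\]
The same holds with $-x$ in place of $x$. By (\ref{key}) we also have $B_{1,u}(x)=Q(x)+Q(-x)+w(\{x\})$, and the bound $3L$ follows.

For $u=-\log$ we can take $L=2$. Indeed, for $y<\frac12$ we have
\[
0\le w(y)=-y\log y-(1-y)\log(1-y)\le\log2\le2(1-y),
\]
and for $y\ge\frac12$ we have $0\le w(y)=\log(1/y)\le(1-y)/y\le2(1-y)$.
\end{proof}

\end{document}
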